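\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Synchronisation for scalar conservation laws via a moving weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Djurdjevac and Rosati on almost sure
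exponential synchronisation for viscous stochastic conservation laws with
Dirichlet boundary conditions. Strict contraction in $L^1$ follows by testing
Kato's inequality against one explicit, time-dependent exponential. The
contraction factor depends only on the time integral of the wave speed, so
bounds on time averages suffice. No fundamental solution, change of measure or
analysis of excursions is needed. We cover both coercive fluxes, uniformly over
the initial condition, and general fluxes of polynomial growth.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Consider, on a bounded domain $\mD\subseteq\RR^d$, the viscous conservation law
\begin{equation}\label{e:main}
\partial_t u+\diver A(u)-\Delta u=\xi\;,\qquad u|_{\partial\mD}=0\;,
\end{equation}
with a flux $A\colon\RR\to\RR^d$ and a random, possibly degenerate, force $\xi$.
Djurdjevac and Rosati \cite{DR22} proved that any two solutions $u,v$ driven by
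the same force synchronise: almost surely, $\|u_t-v_t\|_{L^1}$ decays
exponentially at a deterministic rate. The purpose of this note is to give a
simpler, self-contained proof of their theorem.

For periodic boundary conditions, results of this kind go back to Sinai
\cite{Sin91} and, without viscosity, to E, Khanin, Mazel and Sinai
\cite{EKMS00}. See also \cite{DV15,Bor16}, and \cite{DS23} for an approach
through Harnack's inequality. With Dirichlet conditions, Harnack's inequality
was used in \cite{Shi17,DS22} to stabilise the equation by means of a control.

The argument of \cite{DR22}, which is the only earlier proof of the theorem
known to us, needs no control. It represents $w=u-v$ through the fundamental
solution of a linear equation, identifies the loss of mass with the exit
probability of a diffusion, and bounds this probability by Girsanov's theorem.
For non-coercive fluxes, it then shows that the pair $(u,v)$ spends enough time
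in a ball of $L^\infty$. This takes five nested balls, four sequences of
stopping times and moment bounds on return times.

We replace all of these steps by one test function. If
$|A(u_t)-A(v_t)|\le b_t|w_t|$, then by Kato's inequality \cite{Kat72} the
integral $\int_\mD|w_t|\phi_t$ is non-increasing for every $\phi\ge0$ with
$\partial_t\phi+\Delta\phi+b|\nabla\phi|\le0$. We take
\begin{equation}\label{e:weight}
\phi_t(x)=e^{\mu^2}-\exp\Big\{\mu\Big(x_1+\int_0^tb_r\ud r-\mu t\Big)\Big\}\;.
\end{equation}
For large $\mu$ this is a front that crosses the domain in unit time, so that
$\inf_\mD\phi_1>\sup_\mD\phi_0$. Strict contraction follows at once. Moreover,
the size of $\mu$ is dictated only by $\int_0^1b_r\ud r$. Hence we never have
to keep the solutions in a ball during a time interval, and a law of large
numbers takes the place of the excursion analysis.

Weighted $L^1$ estimates have been used to prove ergodicity under Dirichlet
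conditions by Dareiotis, Gess and Tsatsoulis \cite{DGT20}, by Dong, Zhang and
Zhang \cite{DZZ23}, and by Popat and Wu \cite{PW25}. The last work uses a
constant minus an exponential, which is also a classical barrier for the maximum
principle \cite[Chapter~3]{GT01}. In these papers the weight is fixed, and the
flux term, when present, has a favourable sign by monotonicity. Here the flux is
not monotone, and the weight \eqref{e:weight} absorbs it by moving with the
solutions.

Our a priori estimates are proved in full, but their ingredients are known and
already appear in \cite{DR22}. They are super-solutions that are affine in space
and of size $1/t$, which come from \cite{Cor07,DS22}, and $L^p$ energy estimates
as in \cite{GR00}, combined with parabolic smoothing.

\subsection*{Notation and conventions}

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\mD)$, $\langle f,g\rangle$ for
$\int_\mD fg$, and $f^+=\max\{f,0\}$. The Dirichlet heat semigroup on $\mD$ is
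$P_t$, and the heat semigroup on $\RR^d$ is $e^{t\Delta}$. The symbol $\lesssim$
hides a deterministic constant, independent of time and, unless indicated by a
subscript, of the initial data. After a translation we assume that
$\mD\subseteq[1,L]^d$ for some $L>1$.

\section{Main results}

We work under the following hypotheses throughout.

\begin{assumption}\label{a:main}
Fix a parameter $\fa\in[1,\infty]$.
\begin{enumerate}
\item \textbf{(Domain)} $\mD$ is bounded and open, with $C^2$ boundary.
\item \textbf{(Flux)} $A\in C^1(\RR;\RR^d)$. If $\fa=\infty$, there are
$\alpha>0$ and $\beta\ge0$ such that
\[
A_i'(r)\sign(r)\ge\alpha|r|-\beta\;,\qquad r\in\RR\;,\quad 1\le i\le d\;.
\]
If $\fa<\infty$, then $|A(r)|+|A'(r)|\lesssim(1+|r|)^{\fa}$.
\item \textbf{(Noise)} The force is
$\xi=\psi_0(t,x)+\sum_{k=1}^n\psi_k(x)\dot B^k_t$. Here $B=(B^k)_{k=1}^n$ is a
standard Brownian motion, $\psi_1,\dots,\psi_n\in C^{\alpha_0}(\overline\mD)$
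for some $\alpha_0\in(0,1)$, and $\psi_0$ is continuous on
$[0,\infty)\times\overline\mD$. If $\fa<\infty$, then $\psi_0$ is deterministic
and bounded. If $\fa=\infty$, then $\psi_0$ may be random, and the probability
space carries an ergodic measure-preserving map $\vartheta$ with
\[
B_t(\vartheta\omega)=B_{t+1}(\omega)-B_1(\omega)\;,\qquad
\psi_0(\vartheta\omega,t,x)=\psi_0(\omega,t+1,x)\;.
\]
\end{enumerate}
\end{assumption}

This is the setting of \cite{DR22}, with the cocycle property and the implicit
condition $\alpha>0$ written out. The moment bounds on $\psi_0$ assumed there
for $\fa=\infty$ are not needed.

If $\fa=\infty$, set $\varrho=\infty$ and $q=2d$. Otherwise fix a finite
$\varrho>(\fa+1)d$ and set $q=\varrho/(\fa+1)$. In both cases $q>d$, and
$u\mapsto A(u)$ is Lipschitz from bounded subsets of $L^\varrho$ to $L^q$. Let
\[
z_t=\int_0^tP_{t-r}\psi_0(r)\ud r+\sum_{k=1}^n\int_0^tP_{t-r}\psi_k\ud B^k_r\;.
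\]

\begin{definition}
A (mild) solution to \eqref{e:main} on $[s,\tau)$ is a path
$u\in C([s,\tau);L^2)$, locally bounded in $L^\varrho$, such that
\begin{equation}\label{e:mild}
u_t=z_t+P_{t-s}(u_s-z_s)-\int_s^tP_{t-r}\diver A(u_r)\ud r\;,\qquad
s\le t<\tau\;.
\end{equation}
\end{definition}

Besides well-posedness, we need one bound in each case.

\begin{proposition}\label{p:apriori}
Almost surely, for every $u_0\in L^\varrho$ there is a unique solution on
$[0,\infty)$, and $\|u_t\|_\infty$ is locally bounded on $(0,\infty)$. Moreover,
there are a finite random variable $\fc$ and a deterministic constant $C_1$ such
that almost surely, for all $u_0\in L^\varrho$,
\begin{align}
\sup_{j\le t\le j+1}\|u_t\|_\infty&\le\fc\circ\vartheta^{j-1}\;,\quad
j=1,2,\dots\;, &&\text{if }\fa=\infty\;,\label{e:bd-coercive}\\
\limsup_{T\to\infty}\frac1T\int_1^T\|u_t\|_\infty^{\fa}\ud t&\le C_1\;,
&&\text{if }\fa<\infty\;.\label{e:bd-average}
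\end{align}
\end{proposition}

We can now state the synchronisation theorem of \cite{DR22}.

\begin{theorem}\label{t:main}
Let $u,v$ denote the solutions with initial conditions $u_0,v_0$. There is a
deterministic $C>0$ such that, almost surely,
\begin{align*}
\limsup_{t\to\infty}\ \sup_{u_0,v_0\in L^\infty}\ \frac1t\log\|u_t-v_t\|_1
&\le-C\;, &&\text{if }\fa=\infty\;,\\
\sup_{u_0,v_0\in L^\varrho}\ \limsup_{t\to\infty}\ \frac1t\log\|u_t-v_t\|_1
&\le-C\;, &&\text{if }\fa<\infty\;.
\end{align*}
\end{theorem}

The limits in the statement of \cite{DR22} are to be read as upper limits, which
is what the proof there bounds. The exponent $\varrho$ is left unspecified in
that work, and its value is immaterial: our proof applies to any solutions that
are locally bounded on $[1,\infty)\times\overline\mD$. Note also that the
exceptional null set does not depend on the initial conditions.

\section{A priori estimates}

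In this section we prove Proposition~\ref{p:apriori}. We begin with a weighted
form of Kato's inequality, which provides the comparison principle here and the
strict contraction in Section~\ref{s:sync}.

\begin{lemma}\label{l:kato}
Let $w\in C([s,t];L^2)\cap L^2(s,t;H^1)$ have non-positive trace on
$\partial\mD$ and satisfy, in the sense of distributions,
\[
\partial_rw-\Delta w+\diver F=-f\;,\qquad |F_r|\le b_r|w_r|\;,
\]
where $0\le f\in L^2((s,t)\times\mD)$ and $b\colon[s,t]\to[0,\infty)$ is bounded
and measurable. Let $\phi\ge0$ be Lipschitz on $[s,t]\times\overline\mD$, with
bounded second derivatives in space, and suppose that
$\partial_r\phi+\Delta\phi+b|\nabla\phi|\le0$. Then
\[
\langle w_t^+,\phi_t\rangle\le\langle w_s^+,\phi_s\rangle\;.
\]
\end{lemma}

\begin{proof}
Define $\eta$ by $\eta(0)=0$ and $\eta'(y)=\min\{y^+/\ve,1\}$. Then $\eta(w)$
and $\eta'(w)\phi$ belong to $L^2(s,t;H^1_0)$, while
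$\partial_rw\in L^2(s,t;H^{-1})$. We test the equation with $\eta'(w)\phi$. The
chain rule is justified by mollifying $w$ in time, which preserves the sign of
the trace. Dropping the term with $f$ and using
$-\int\nabla\eta(w)\cdot\nabla\phi=\int\eta(w)\Delta\phi$, we get
\[
\frac{\mathrm d}{\mathrm dr}\langle\eta(w),\phi\rangle\le
\langle\eta(w),\partial_r\phi+\Delta\phi\rangle
+\langle\eta'(w),F\cdot\nabla\phi\rangle
+\langle\eta''(w)\phi,F\cdot\nabla w-|\nabla w|^2\rangle\;.
\]
The second term is at most $\langle w^+,b|\nabla\phi|\rangle$. The third is at
most $\ve b^2\|\phi\|_1/4$, because $\eta''=\ve^{-1}1_{(0,\ve)}$ and
$F\cdot\nabla w-|\nabla w|^2\le|F|^2/4\le b^2w^2/4$. Integrate in time and let
$\ve\to0$.
\end{proof}

Next we recall the smoothing properties of $P_r$. For some $\lambda>0$, with
$\kappa(r)=r^{-\frac12-\frac d{2q}}e^{-\lambda r}$,
\begin{equation}\label{e:heat}
\begin{gathered}
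\|P_rf\|_\infty\lesssim r^{1/2}\kappa(r)\|f\|_q\;,\qquad
\|P_rf\|_\infty\lesssim e^{-\lambda r}\|f\|_\infty\;,\\
\|P_r\diver F\|_\infty\lesssim\kappa(r)\|F\|_q\;,\qquad
\|\Delta P_rf\|_\infty\lesssim r^{-1/2}\kappa(r)\|f\|_q\;.
\end{gathered}
\end{equation}
These standard bounds hold because the kernel of $P_r$ is dominated by the
Gaussian one and, for $1<p<\infty$, $P_r$ is an exponentially stable analytic
semigroup on $L^p$ whose generator has domain $W^{2,p}\cap W^{1,p}_0$
\cite[Chapter~3]{Lun95}. The third bound is obtained by duality from the
gradient estimate. Since $q>d$, we have $\kappa\in L^1\cap L^{1+\ve}(0,\infty)$
for some $\ve>0$.

For the super-solution we will use the stochastic convolution on the whole
space. Extend $\psi_1,\dots,\psi_n$ to bounded $\alpha_0$-H\"older functions on
$\RR^d$, and set
\[
Z_t=\sum_{k=1}^n\int_0^te^{(t-r)\Delta}\psi_k\ud B^k_r\;,\qquad
\text{so that}\quad\partial_tZ-\Delta Z=\xi-\psi_0\ \text{ in }\mD\;.
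\]
In \cite{DR22} this role is played by $z$. We use $Z$ because $\nabla z$ need not
be bounded when the $\psi_k$ do not vanish on $\partial\mD$. For instance, if
$d=1$ and $\xi=\dot B$, the variance of $\partial_xz_t(x)$ diverges
logarithmically at the boundary.

\begin{lemma}\label{l:noise}
Almost surely, $Z$ and $\nabla Z$ are bounded on $[0,2]\times\RR^d$, and
$\|z_t\|_\infty$ is locally bounded. If $\fa<\infty$, then almost surely
$\limsup_{T\to\infty}\frac1T\int_0^T\|z_t\|_\infty^\fa\ud t\lesssim1$.
\end{lemma}

\begin{proof}
For $S_r=P_r$ or $S_r=e^{r\Delta}$, integration by parts gives
\[
\int_0^tS_{t-r}\psi_k\ud B_r^k
=B^k_t\,S_t\psi_k-\int_0^t(B^k_t-B^k_{t-r})\,\Delta S_r\psi_k\ud r\;.
\]
For $r\le2$ we have
$\|e^{r\Delta}\psi_k\|_{C^1}+r\|\Delta e^{r\Delta}\psi_k\|_{C^1}
\lesssim r^{-(1-\alpha_0)/2}$. The claim on $Z$ follows, since $B$ is locally
H\"older continuous with an exponent larger than $(1-\alpha_0)/2$.

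For $z$, extend $B$ to a two-sided Brownian motion, enlarging the probability
space if necessary. By \eqref{e:heat},
\[
\|z_t\|_\infty\lesssim\sup_{r\le t}\|\psi_0(r)\|_\infty+e^{-\lambda t}|B_t|
+\zeta_t\;,\qquad
\zeta_t=\int_0^\infty\frac{|B_t-B_{t-r}|}{\sqrt r}\,\kappa(r)\ud r\;.
\]
The process $\zeta$ is locally bounded, because $B$ grows sublinearly and is
locally H\"older continuous with an exponent larger than $d/(2q)$. It is
stationary and ergodic, being a functional of the increments of $B$, and it has
all moments by Minkowski's inequality. Birkhoff's theorem gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:apriori}]
Since $\kappa$ is integrable and $z$ is locally bounded, Picard iteration in
\eqref{e:mild} gives, for every $s\ge0$ and $u_s\in L^\varrho$, a unique maximal
solution on an interval $[s,\tau)$. If $\tau<\infty$, then
$\|u_t\|_\varrho\to\infty$ as $t\uparrow\tau$. By \eqref{e:heat},
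\begin{equation}\label{e:duhamel}
\|u_t\|_\infty\lesssim\|z_t\|_\infty+\|P_{t-s}(u_s-z_s)\|_\infty
+\int_s^t\kappa(t-r)\|A(u_r)\|_q\ud r\;.
\end{equation}
So $\|u_t\|_\infty$ is locally bounded on $(s,\tau)$, and on $[s,\tau)$ if $u_s$
is bounded. On any compact time interval where $u$ is bounded, the energy
estimate for the linear heat equation, applied to $z$ and to $u-z$, shows that
$u\in L^2_tH^1_0$ and that \eqref{e:main} holds in $H^{-1}$. Lemma~\ref{l:kato}
therefore applies to the difference of two bounded solutions, with $f=0$ and
$F=A(u)-A(v)$. Taking $\phi=1$, we see that the equation preserves order and
does not increase $L^1$ distances.

\medskip
\textit{Case $\fa=\infty$.} Define the random constants
\[
K=\sup_{[0,2]\times\overline\mD}\big(|Z|+|\nabla Z|+|\psi_0|\big)\;,\qquad
m=4K+\frac{16(L+\beta)}\alpha\;.
\]
For $0<t\le2$ put $y=m/t\ge2K+8(L+\beta)/\alpha$ and
\[
\overline u=Z+y\sum_{i=1}^dx_i\;,\qquad
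\underline u=Z-y\sum_{i=1}^d(L+1-x_i)\;.
\]
On $\overline\mD$ we have $\overline u\ge y/2$ and
$\partial_i\overline u\ge y/2$, and hence
$A_i'(\overline u)\ge\alpha y/2-\beta\ge\alpha y/4$. Consequently
\begin{align*}
f:=\partial_t\overline u-\Delta\overline u+\diver A(\overline u)-\xi
&=-\frac{y^2}m\sum_{i=1}^dx_i
+\sum_{i=1}^dA_i'(\overline u)\,\partial_i\overline u-\psi_0\\
&\ge dy^2\Big(\frac\alpha8-\frac Lm\Big)-K\ge\frac{\alpha y^2}{16}-K\ge0\;.
\end{align*}
The function $w=u-\overline u$ is negative on $\partial\mD$. It is also negative
at all sufficiently small times, since $u$ is bounded near $t=0$ and
$y\to\infty$. Lemma~\ref{l:kato}, with $\phi=1$ and $F=A(u)-A(\overline u)$,
gives $u\le\overline u$.

In the same way $\underline u\le-y/2$, $\partial_i\underline u\ge y/2$ and
$A_i'(\underline u)\le-\alpha y/4$, so $\underline u$ is a sub-solution and
$u\ge\underline u$. Thus
\[
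\|u_t\|_\infty\le K+\frac{dLm}t\;,\qquad 0<t\le2\;,\quad t<\tau\;,
\]
whatever $u_0$ is. The same argument started at an integer time $j<\tau$ gives
this bound for $u_{j+t}$, with $K$ and $m$ evaluated at $\vartheta^j\omega$.
Hence $\tau=\infty$, and \eqref{e:bd-coercive} holds with $\fc=K+dLm$.

\medskip
\textit{Case $\fa<\infty$.} It suffices to prove global existence and
\eqref{e:bd-average} for the countably many solutions $u^{s,N}$ that start at a
rational time $s\in(0,1]$ from a constant $N\in\mathbb Z$, with a bound
independent of $s$ and $N$. Indeed, every solution $u$ is bounded at some such
time $s$. By order preservation, $u^{s,-N}\le u\le u^{s,N}$ from then on, for
$N$ large enough.

So let $u=u^{s,N}$. It is adapted to $B$, because $\psi_0$ is deterministic. For
an even integer $p\ge\varrho$, It\^o's formula gives on $[s,\tau)$
\[
\mathrm d\|u\|_p^p=p\Big(\langle u^{p-1},\psi_0\rangle
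+(p-1)\Big\langle u^{p-2},\frac12\sum_{k=1}^n\psi_k^2-|\nabla u|^2\Big\rangle
\Big)\ud t+\mathrm dM\;,
\]
where $M_t=p\sum_k\int_s^t\langle u_r^{p-1},\psi_k\rangle\ud B^k_r$. (Apply the
scalar formula to $P_\ve u_t(x)$, integrate in $x$ and let $\ve\to0$, using that
$u$ is locally bounded and locally in $L^2_tH^1_0$.) The flux does not appear
because
\[
\langle u^{p-1},\diver A(u)\rangle=\int_\mD\diver H(u)=0\;,\qquad
H(r)=\int_0^ry^{p-1}A'(y)\ud y\;.
\]
Poincar\'e's inequality for $u^{p/2}$ and Young's inequality now give constants
$c_p,C_p>0$, independent of $s$ and $N$, such that
\begin{equation}\label{e:energy}
\|u_t\|_p^p+c_p\int_s^t\|u_r\|_p^p\ud r\le\|u_s\|_p^p+C_pt+M_t\;,\qquad
s\le t<\tau\;.
\end{equation}
Stop when $\|u_t\|_p$ reaches a large level and take expectations. These
stopping times increase to $\tau$ as the level grows, so
\begin{equation}\label{e:moment}
\EE\int_s^{t\wedge\tau}\|u_r\|_p^p\ud r\lesssim_{p,N}1+t\;.
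\end{equation}
Since $\|A(u)\|_q\lesssim_p1+\|u\|_p^\fa$ and $p$ is arbitrarily large, all
powers of $\|A(u_r)\|_q$ are almost surely integrable on $(s,t\wedge\tau)$. As
$\kappa\in L^{1+\ve}$, H\"older's inequality in \eqref{e:duhamel} shows that $u$
is bounded on this interval. Hence $\tau=\infty$.

Now fix an even $p\ge\max\{\varrho,\fa^2\}$. By \eqref{e:moment} with $2p$ in
place of $p$, we have $\EE M_t^2\lesssim_N1+t$. Doob's inequality gives
$\sum_{j\ge1}4^{-j}\,\EE\sup_{s\le t\le2^j}M_t^2<\infty$, so $M_t/t\to0$ almost
surely. Dividing \eqref{e:energy} by $t$, we obtain
\[
\limsup_{T\to\infty}\frac1T\int_s^T\|u_r\|_p^p\ud r\le\frac{C_p}{c_p}\;.
\]
Finally, \eqref{e:duhamel}, Young's convolution inequality and the bound
$\|A(u)\|_q^\fa\lesssim1+\|u\|_p^p$ give
\[
\int_s^T\|u_t\|_\infty^\fa\ud t\lesssim\|u_s-z_s\|_\infty^\fa
+\int_s^T\big(1+\|z_t\|_\infty^\fa+\|u_t\|_p^p\big)\ud t\;.
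\]
Together with Lemma~\ref{l:noise}, the last two displays prove
\eqref{e:bd-average}.
\end{proof}

\section{Synchronisation}\label{s:sync}

Let $u,v$ be two solutions and $w=u-v$. For $t\ge1$ define
\[
b_t=\Lambda\big(\max\{\|u_t\|_\infty,\|v_t\|_\infty\}\big)\;,\qquad
\Lambda(r)=\max_{|y|\le r}|A'(y)|\;,
\]
so that $b$ is locally bounded and $|A(u_t)-A(v_t)|\le b_t|w_t|$. The next lemma
is the heart of the proof.

\begin{lemma}\label{l:contract}
Let $j\ge1$, suppose that $\int_j^{j+1}b_t\ud t\le R$, and set $\mu=L+R+1$. Then
\[
\|w_{j+1}\|_1\le\Big(1-\frac12e^{-\mu^2}\Big)\|w_j\|_1\;.
\]
\end{lemma}

\begin{proof}
Shift time so that the interval is $[0,1]$, and let
\[
g_t(x)=\exp\Big\{\mu\Big(x_1+\int_0^tb_r\ud r-\mu t\Big)\Big\}\;.
\]
Then $\partial_tg+\Delta g=\mu bg=b|\nabla g|$. Since $0\le x_1\le L$ on $\mD$,
\[
g\le e^{\mu^2}\;,\qquad g_0\ge1\;,\qquad g_1\le e^{-\mu}\le\tfrac12\;.
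\]
So Lemma~\ref{l:kato} applies to $w$ and to $-w$ with $\phi=e^{\mu^2}-g$. Adding
the two inequalities, we find
\[
\big(e^{\mu^2}-\tfrac12\big)\|w_1\|_1\le\langle|w_1|,\phi_1\rangle
\le\langle|w_0|,\phi_0\rangle\le\big(e^{\mu^2}-1\big)\|w_0\|_1\;,
\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Call an integer $j\ge1$ \emph{good} if $\int_j^{j+1}b_t\ud t\le R$. Since
$\|w_t\|_1$ is non-increasing, Lemma~\ref{l:contract} gives, for $t\ge1$,
\begin{equation}\label{e:count}
\|w_t\|_1\le\|w_1\|_1\exp\Big\{-\frac12e^{-\mu^2}\,
\#\{j\le t-1: j\text{ is good}\}\Big\}\;.
\end{equation}
We choose a deterministic $R$ for which the good integers have lower density at
least $1/2$. The theorem then holds with $C=\frac14e^{-\mu^2}$.

\medskip
\textit{Case $\fa=\infty$.} Choose $R$ with $\PP(\Lambda(\fc)\le R)\ge1/2$. By
\eqref{e:bd-coercive}, every $j$ with $\Lambda(\fc\circ\vartheta^{j-1})\le R$ is
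good for all $u_0,v_0$ at once. By Birkhoff's theorem, these $j$ almost surely
have density at least $1/2$. In addition $\|w_1\|_1\le2|\mD|\fc$, so the bound
obtained from \eqref{e:count} is uniform over the initial conditions.

\medskip
\textit{Case $\fa<\infty$.} Here
$b_t\lesssim1+\|u_t\|_\infty^\fa+\|v_t\|_\infty^\fa$. By \eqref{e:bd-average},
there is a deterministic $R>0$ such that almost surely, for all
$u_0,v_0\in L^\varrho$,
\[
\limsup_{T\to\infty}\frac1T\int_1^Tb_t\ud t\le\frac R2\;.
\]
Each $j$ that is not good contributes more than $R$ to the integral, so such $j$
have upper density at most $1/2$.
\end{proof}

\end{document}
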